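\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\F}{F}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Qs}{\mathcal{Q}sym}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\jn}{\divideontimes}

\begin{document}
\title{Polytopes as free generators of the integral rings\\ of flag vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
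\maketitle

\begin{abstract}
The direct product and the join turn the abelian group spanned by the flag
vectors of convex polytopes into two commutative rings, $f(\cP)$ and
$\F(\mathcal{RP})$. V.~Buchstaber and N.~Erokhovets proved that both become
polynomial rings after tensoring with $\mathbb Q$. We prove that they are
polynomial rings over $\Z$, and that the free generators can be taken to be
convex polytopes. An explicit recursion produces a family $\cG$ of polytopes,
each built from a point by joins and prisms. The point and the members of $\cG$
freely generate $\F(\mathcal{RP})$. The segment, the triangle and the cones over
the members of $\cG$ freely generate $f(\cP)$. The proof realizes the two rings
as the image and the kernel of one Rota--Baxter operator, and applies an
elimination process that involves no denominators. As an application we find
the integral image of the homomorphism $\varphi_0$ from the ring of polytopes to
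the dual of the algebra of face operators, which answers a question of
Buchstaber and Erokhovets.
\end{abstract}

\section{Introduction}

The flag vector of a convex polytope counts its chains of faces with prescribed
dimensions. The additive theory of flag vectors goes back to M.~Bayer and
L.~Billera \cite{BB}, who found all linear relations between flag numbers and a
basis consisting of polytopes; another such basis is due to G.~Kalai \cite{Ka}.
Our subject is the multiplicative counterpart of these bases.

Let $\cP$ be the ring of nonempty combinatorial polytopes under the direct
product $\times$, and let $\mathcal{RP}=\Z\varnothing\oplus\cP$ be the ring of
polytopes under the join $\jn$. V.~Buchstaber and N.~Erokhovets \cite{BE1} (see
also their survey \cite{BE2}) studied the ring homomorphisms
$$
f\colon\cP\to\Qs[\alpha],\qquad \F\colon\mathcal{RP}\to\Qs,
$$
where $\Qs$ is the ring of quasi-symmetric functions over $\Z$. Each of them
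retains exactly the flag vector of a polytope. They described the images by
functional equations, identified $\F(\mathcal{RP})$ with the graded dual
$\mathcal D^*$ of the Hopf algebra of face operators, and proved that
$f(\cP)\otimes\mathbb Q$ and $\F(\mathcal{RP})\otimes\mathbb Q$ are polynomial
algebras. Their generators come from a logarithm and from the shuffle algebra.
They are rational combinations of flag vectors, and \cite[Section 9]{BE1} asks
for an efficient way to find generators.

We construct a family $\cG$ of convex polytopes for which
\begin{gather*}
\F(\mathcal{RP})=\Z\bigl[\,\F(\pt),\ \F(P)\ (P\in\cG)\,\bigr],\\
f(\cP)=\Z\bigl[\,f(I),\ f(\Delta^2),\ f(CP)\ (P\in\cG)\,\bigr],
\end{gather*}
with algebraically independent generators in both cases (Theorem \ref{main}).
Here $I$ is the segment, $\Delta^n$ is the simplex, and $C$ is the cone. The
family begins with
$$
I^2;\qquad I\times\Delta^2;\qquad I\times\Delta^3,\quad I^2\times\Delta^2;\qquad
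I\times\Delta^4,\quad I\times C^2I^2;\qquad\dots
$$
Thus the flag vector of every polytope is, in exactly one way, an integer
combination of the flag vectors of products of segments, triangles and cones
over members of $\cG$.

Several earlier results are close to ours. The algebra
$\F(\mathcal{RP})\otimes\mathbb Q$ is the peak algebra of J.~Stembridge (see
\cite{BHW}). Free generators for it over $\mathbb Q$ were given by S.~Hsiao
\cite{Hs} and Y.~Li \cite{Li}. Li also presented Stembridge's integral form by
generators and quadratic relations; that form is a proper subring of
$\F(\mathcal{RP})$. The ring $\Qs$ itself is polynomial over $\Z$ by a theorem of
M.~Hazewinkel \cite{H1,H2}. A.~Baker and B.~Richter \cite{BR} gave another
proof, and L.~Guo and B.~Xie \cite{GX} extended the theorem to further
quasi-shuffle algebras. Recurrences for the $cd$-index of joins and products
were found by R.~Ehrenborg and H.~Fox \cite{EF}. J.~Fine \cite{F2} stated, with
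the proof deferred to another paper, a quasi-shuffle rule for the multiplication
in $f(\cP)$. We prove this rule in Proposition \ref{fine}.

The bare existence of free generators over $\Z$ could be approached with the
methods of \cite{BR}, or of \cite{H2} together with Fine's rule. Those methods do
not produce polytopes, and we take a different route. It is modelled on Lazard
elimination in free Lie algebras \cite{Re}, whose form for shuffle algebras in
characteristic zero can be found in \cite{SD}. Our version works over $\Z$, and
each of its steps is an operation on polytopes.

The material is arranged as follows.

Section 2 relates the two multiplications.
\begin{itemize}
\item[-] part 2.1 fixes the notation;
\item[-] part 2.2 splits one ring into the direct sum of the two rings of flag
vectors;
\item[-] part 2.3 introduces the resulting Rota--Baxter operator.
\end{itemize}

Section 3 gives integral bases in which the join and the direct product obey
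explicit multiplication rules.

Section 4 is concerned with free generators.
\begin{itemize}
\item[-] part 4.1 constructs the family $\cG$;
\item[-] part 4.2 proves the main theorem;
\item[-] part 4.3 applies it to the free sum, to $\mathcal D^*$, and to the
question of \cite[Section 7.2]{BE1} on the image of $\varphi_0$.
\end{itemize}

The appendix lists the members of $\cG$ up to dimension $8$.

\section{Polytopes and quasi-symmetric functions}

\subsection{Definitions and constructions}

Polytopes are considered up to combinatorial equivalence, and
$\dim\varnothing=-1$. We write $CP=\pt\jn P$ for the cone, $I^k$ for the
$k$-cube, and $P^*$ for the dual polytope. For a face $G$ of $P$, the polytope
$P/G$ has the interval $[G,P]$ as its face lattice.

The ring $\Qs$ has the basis
$M_{(j_1,\dots,j_k)}=\sum_{l_1<\dots<l_k}t_{l_1}^{j_1}\cdots t_{l_k}^{j_k}$, where
$k\geqslant0$ and $j_i\geqslant1$. We put $\deg t_i=\deg\alpha=1$, so our degrees
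are half of those in \cite{BE1}.

\begin{defin}
Set
\begin{gather*}
\F(P)=\sum_{\varnothing=G_0\subsetneq\dots\subsetneq G_k=P}
M_{(\dim G_k-\dim G_{k-1},\ \dots,\ \dim G_1-\dim G_0)},\\
f(P)=\sum_{\varnothing\ne G\subseteq P}\alpha^{\dim G}\,\F(P/G).
\end{gather*}
Let $\cE=\F(\mathcal{RP})$ and $\cS=f(\cP)$. Denote by $\cE_n$ the component of
degree $n$, and by $\cE_+$ the sum of the components of positive degree.
\end{defin}

Our $\F$ is denoted by $\F^*$ in \cite{BE1}, and $f$ is the generalized
$f$-polynomial, written as in \cite[Section 10.4]{BE1}. We have
$\F(\varnothing)=1$ and $\deg\F(P)=\dim P+1$. It is known \cite{Eh,BE1} that
$$
\F(P\jn Q)=\F(P)\F(Q),\qquad f(P\times Q)=f(P)f(Q),
$$
so $\cE$ and $\cS$ are rings. Reversal of compositions is a ring automorphism of
$\Qs$ which takes $\F(P)$ to $\F(P^*)$.

Both $\cE$ and $\cS$ lie in the integral domain $\cA=\cE[\alpha]$. We shall use
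the elements
$$
\sigma=\F(\pt)=M_{(1)},\qquad \bar\sigma=\sigma+\alpha,\qquad
x=\sigma+\bar\sigma=f(I),\qquad y=\sigma\bar\sigma .
$$
They satisfy $x\sigma=y+\sigma^2$. Since $\alpha=x-2\sigma$, we have
$\cA=\cE[x]$.

\subsection{The splitting}

Adjoining $\alpha$ as a new variable placed after all the $t_i$ is a ring
homomorphism $\Qs\to\Qs[\alpha]$. We extend it to a ring endomorphism $\tau$ of
$\Qs[\alpha]$ by changing the sign of $\alpha$:
$$
\tau M_{(j_1,\dots,j_k)}=M_{(j_1,\dots,j_k)}+\alpha^{j_k}M_{(j_1,\dots,j_{k-1})}
\quad(k\geqslant1),\qquad \tau\alpha=-\alpha .
$$
Sorting the chains of faces by their first nonempty member gives
\begin{equation}\label{tau}
\tau\F(P)=\sum_{\varnothing\subseteq G\subseteq P}\alpha^{\dim G+1}\F(P/G)
=\F(P)+\alpha f(P).
\end{equation}
So $\tau$ preserves $\cA$ and is the identity modulo $\alpha\cA$. Define
$$
\partial=\frac{\tau-\id}{\alpha}\colon\cA\to\cA .
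$$
Then $\partial\F(P)=f(P)$. Since $\tau\sigma=\bar\sigma$, we also have
\begin{equation}\label{cone}
\partial(\sigma r)=r+\bar\sigma\,\partial r\qquad(r\in\cA).
\end{equation}

The description of $\cS$ in the next statement is a form of the functional
equation in \cite[Section 7.2]{BE1}. We include a direct proof.

\begin{prop}\label{split}
The map $\tau$ is an involution of $\cA$ with ring of invariants $\cS$. The map
$\partial$ is $\cS$-linear, its image is $\cS$, and it maps $\cE_+$ bijectively
onto $\cS$. Consequently
$$
\cA=\cE_+\oplus\cS .
$$
\end{prop}

\begin{proof}
By (\ref{tau}) and the Euler formula,
$$
\tau^2\F(P)=\sum_{\varnothing\subseteq H\subseteq P}\alpha^{\dim H+1}\F(P/H)
\sum_{\varnothing\subseteq G\subseteq H}(-1)^{\dim G+1}=\F(P).
$$
Hence $\tau^2=\id$ on $\cA$, and $\tau\partial=\partial$. In particular
$\cS=\partial\cE_+$ is contained in the ring of invariants $\Ker\partial$. The
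map $\partial$ is clearly linear over this ring.

Since $\cA=\cE[x]$ and $x\in\cS$, we get
$\partial\cA=\sum_k x^k\,\partial\cE=\cS$. If $r\in\Ker\partial$, then
$r=\partial(\sigma r)\in\cS$ by (\ref{cone}). Thus $\Ker\partial=\cS$.

Finally, $(\tau-\id)/\alpha$ sends the elements $M_{(j_1,\dots,j_k)}$,
$k\geqslant1$, to the linearly independent elements
$\alpha^{j_k-1}M_{(j_1,\dots,j_{k-1})}$. So $\partial$ is injective on $\cE_+$.
As $\partial\cE_+=\partial\cA$, it follows that $\cA=\cE_+\oplus\Ker\partial$.
\end{proof}

The involution $\tau$ interchanges $\sigma$ and $\bar\sigma$. Therefore
$y\in\cS$, and $f(\Delta^2)=\partial(\sigma^3)=x^2-y$.

\subsection{The Rota--Baxter operator}

\begin{defin}
Let $\rho\colon\cA\to\cE_+$ be the projection along $\cS$. Equivalently,
$\rho(r)$ is the only element of $\cE_+$ with $\partial\rho(r)=\partial r$. The
operator $\rho$ preserves degrees.
\end{defin}

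\begin{prop}
For $r,r'\in\cA$, $s\in\cS$ and a nonempty polytope $P$ we have
\begin{gather}
\rho(r)\rho(r')=\rho\bigl(r\rho(r')+\rho(r)r'-rr'\bigr),\label{RB}\\
\rho\bigl(s\rho(r)\bigr)=\rho(sr),\label{lin}\\
\rho\bigl(x^k\F(P)\bigr)=\F(I^k\times P).\label{prism}
\end{gather}
\end{prop}

\begin{proof}
The product $(r-\rho(r))(r'-\rho(r'))$ lies in $\cS$, so $\rho$ annihilates it.
The product $\rho(r)\rho(r')$ lies in $\cE_+$, so $\rho$ fixes it. This gives
(\ref{RB}). Formula (\ref{lin}) holds because $s(r-\rho(r))\in\cS$. Formula
(\ref{prism}) holds because
$\partial(x^k\F(P))=x^kf(P)=f(I^k\times P)$.
\end{proof}

Relation (\ref{RB}) is the Rota--Baxter identity \cite{Ba}. The fact that a
splitting into two subrings produces it is classical \cite{At}.

\section{Integral bases}

For a word $w=(r_1,\dots,r_n)$ in elements of $\cA$ put
$$
[w]=[r_1,\dots,r_n]=\rho\bigl(r_1[r_2,\dots,r_n]\bigr)\in\cE,\qquad [\ ]=1 .
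$$
The \emph{quasi-shuffle products} $*_+$ and $*_-$ are the bilinear operations on
formal sums of words which have the empty word as a unit and satisfy
$$
(a,u)*_\pm(b,v)=\bigl(a,\,u*_\pm(b,v)\bigr)+\bigl(b,\,(a,u)*_\pm v\bigr)
\pm\bigl(ab,\,u*_\pm v\bigr)
$$
for letters $a,b$ and words $u,v$.

\subsection{The operators $C$ and $D$}

Define operators on $\cE$ by $Cg=\sigma g$ and $Dg=\rho(yg)$. Formula
(\ref{prism}) and the relation $y=x\sigma-\sigma^2$ give
$$
D\F(P)=\F(I\times CP)-\F(C^2P).
$$
So $D$ is the operator used by J.~Fine \cite{F1}, and the basis below is his form
of the Bayer--Billera basis. Its integrality is equivalent to the determinant
computation in \cite[Section 2.5]{BE1}. The splitting gives a short proof.

\begin{prop}\label{CD}
The elements
\begin{equation}\label{CDwords}
C^{i}D^{k_1}C^{j_1}\cdots D^{k_n}C^{j_n}1
=\sigma^i\,[\,y^{k_1}\sigma^{j_1},\dots,y^{k_n}\sigma^{j_n}],
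\end{equation}
where $i,n\geqslant0$ and all $k_m,j_m\geqslant1$, form a $\Z$-basis of $\cE$.
\end{prop}

\begin{proof}
The equality in (\ref{CDwords}) follows from (\ref{lin}).

Let $\theta\colon\cA\to\cE$ be the substitution $\alpha=-\sigma$. Its kernel is
$\bar\sigma\cA$. By (\ref{cone}) we have $\theta\partial Cg=g$ for $g\in\cE$.
Hence
$$
\cS=\partial C\cE\oplus(\cS\cap\bar\sigma\cA).
$$
Let $s=\bar\sigma r\in\cS$. Then $s=\tau s=\sigma\,\tau r$, and therefore
$\sigma\,\theta(\tau r)=0$. So $\tau r=\bar\sigma r'$ and $s=yr'$ for some
$r'\in\cA$. Since $s$ and $y$ are invariant, so is $r'$. This shows that
$\cS\cap\bar\sigma\cA=y\cS$.

Now $\partial Dg=y\,\partial g$. By Proposition \ref{split}, the operator $D$ is
injective on $\cE_+$, and $\cE_+=C\cE\oplus D\cE_+$. The operator $C$ is
injective as well, and the statement follows by induction on the degree.
\end{proof}

\subsection{The join}

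Let
$$
\Lambda_0=\{x^k\sigma^l:\ l>k\geqslant1\}.
$$
This set is closed under multiplication.

\begin{thm}\label{basis}
The elements $\sigma^i[w]$, where $i\geqslant0$ and $w$ is a word in
$\Lambda_0$, form a $\Z$-basis of $\cE$. Each of them is the image of a polytope:
$$
\sigma^i[x^{k_1}\sigma^{l_1},\dots,x^{k_n}\sigma^{l_n}]
=\F\Bigl(C^i\bigl(I^{k_1}\times C^{l_1}(\cdots(I^{k_n}\times
C^{l_n}\varnothing)\cdots)\bigr)\Bigr).
$$
They are multiplied by the rule $[u][v]=[u*_-v]$.
\end{thm}

\begin{proof}
The last two claims follow by induction from (\ref{prism}) and (\ref{RB}). For
$k,j\geqslant1$ and $g\in\cE$, the relation $x\sigma=y+\sigma^2$ gives
$$
\rho(x^k\sigma^{k+j}g)=\sum_{m=0}^k\binom km D^mC^{2(k-m)+j}g .
$$
So $\sigma^i[x^{k_1}\sigma^{k_1+j_1},\dots,x^{k_n}\sigma^{k_n+j_n}]$ equals the
element (\ref{CDwords}) plus an integer combination of basis elements with fewer
letters $D$. In each degree the transition matrix is unitriangular.
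\end{proof}

The generating function of $\Lambda_0$ by degree is
$L_0(t)=t^3/((1-t)(1-t^2))$. Therefore
\begin{equation}\label{hilb}
\sum_{n\geqslant0}(\rank\cE_n)\,t^n=\frac1{(1-t)(1-L_0(t))}
=\frac{1-t^2}{1-t-t^2}.
\end{equation}

\subsection{The direct product}

This part is not needed for the main theorem. Put $\rho'=\rho-\id$ and
$$
\{r_1,\dots,r_n\}=\rho'\bigl(r_1\{r_2,\dots,r_n\}\bigr)\in\cS,\qquad\{\ \}=1 .
$$
The following rule was stated, in other notation, by Fine \cite{F2}.

\begin{prop}\label{fine}
The elements $\{w\}$, where $w$ is a word in the letters $y^k\sigma^j$ with
$k,j\geqslant1$, form a basis of $\cS$ over $\Z[x,y]$. They are multiplied by the
rule $\{u\}\{v\}=\{u*_+v\}$.
\end{prop}

\begin{proof}
The operator $-\rho'$ is the projection onto $\cS$ along $\cE_+$, so it also
satisfies (\ref{RB}). Thus
$\rho'(r)\rho'(r')=\rho'(r\rho'(r')+\rho'(r)r'+rr')$, and the multiplication rule
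follows by induction.

By Propositions \ref{split} and \ref{CD}, the group $\cS$ has the basis
$\partial(b_0[b_1,\dots,b_n])$. Here $b_1,\dots,b_n$ are letters, and
$b_0=y^k\sigma^j$ with $k\geqslant0$, $j\geqslant1$. Substitute
$\rho=\id+\rho'$ in all $n$ places. The result is
$(\partial b_0)\{b_1,\dots,b_n\}$ plus terms of the same form with smaller $n$, in
which some neighbouring $b_m$ have been multiplied together. So the elements
$(\partial b_0)\{b_1,\dots,b_n\}$ also form a $\Z$-basis; it is the rank basis of
\cite{F2}.

It remains to note that
$\partial(\sigma^j)=(\bar\sigma^j-\sigma^j)/(\bar\sigma-\sigma)$ lies in
$x^{j-1}+y\Z[x,y]$. Hence the elements $\partial b_0=y^k\partial(\sigma^j)$ form
a basis of $\Z[x,y]$.
\end{proof}

\section{Multiplicative structure of $\F(\mathcal{RP})$ and $f(\cP)$}

\subsection{Construction of the generators}

Fix $N\geqslant1$. We work with formal monomials in a finite ordered list of
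variables. At the start the list is $x,\sigma$, and new variables will be
appended to it. Every variable has a \emph{value} in $\cA$, and has the degree of
its value. The value of the variable $x$ is $x$. Every other variable is attached
to a nonempty polytope $P$ and has the value $\F(P)$; for $\sigma$ this polytope
is the point. In formulas in $\cA$ a monomial stands for its value.

\begin{defin}
An \emph{alphabet} is a set $\Lambda$ of monomials of degree at most $N$, all
divisible by $x\sigma$, with the following properties:
\begin{itemize}
\item[(A1)] if $b,b'\in\Lambda$ and $\deg bb'\leqslant N$, then $bb'\in\Lambda$;
\item[(A2)] if $b$ is a monomial and $b^j\in\Lambda$ for some $j\geqslant1$, then
$b\in\Lambda$.
\end{itemize}
The \emph{slope} of a monomial divisible by $x$ is its vector of exponents
divided by the exponent of $x$. Slopes are compared lexicographically.
\end{defin}

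The initial alphabet consists of the monomials in $\Lambda_0$ of degree at most
$N$.

\begin{constr}[elimination step]\label{step}
Let $\Lambda$ be a nonempty alphabet. Take the least slope occurring in
$\Lambda$, and let $a$ be the monomial of this slope whose exponents have
greatest common divisor $1$. By (A2), $a\in\Lambda$.

Let $k$ be the exponent of $x$ in $a$. Let $J$ be the join of the polytopes
attached to the other factors of $a$, taken with multiplicities. Put
\begin{equation}\label{H}
H_0=\varnothing,\qquad H_n=I^k\times(J\jn H_{n-1})\quad
\text{for }1\leqslant n\leqslant N/\deg a .
\end{equation}
Append new variables $h_1,h_2,\dots$ attached to $H_1,H_2,\dots$, and write
$h_0=1$. By (\ref{prism}) their values satisfy
\begin{equation}\label{h}
h_n=\rho(a\,h_{n-1}),\qquad \deg h_n=n\deg a .
\end{equation}
For a monomial $\nu$ in the new variables let $|\nu|$ be the number of its
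factors, counted with multiplicities, so that $|1|=0$. Call the monomials
$$
a^j\nu,\qquad j\geqslant1,\quad |\nu|\leqslant j,
$$
\emph{reducible}. Let $\Lambda'$ be the set of all monomials $b\nu$ of degree at
most $N$, with $b\in\Lambda$, which are not reducible.
\end{constr}

\begin{lemma}\label{count}
The set $\Lambda'$ is an alphabet. If $L$ and $L'$ are the generating functions
of $\Lambda$ and $\Lambda'$ by degree, then
$$
\frac1{1-L}\equiv\frac1{1-L'}\,\prod_{n\geqslant1}\frac1{1-t^{n\deg a}}
\pmod{t^{N+1}} .
$$
\end{lemma}

\begin{proof}
For $b,b'\in\Lambda$ the slope of $bb'$ is a convex combination, with positive
coefficients, of the slopes of $b$ and $b'$. By the choice of $a$, the product
$bb'$ can be a power of $a$ only if both factors are.

Suppose that $b\nu,\,b'\nu'\in\Lambda'$ have a reducible product. Then $b=a^i$ and
$b'=a^{i'}$, so $|\nu|>i$ and $|\nu'|>i'$. Thus $|\nu\nu'|>i+i'$, a contradiction.
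This proves (A1). If $(b\nu)^j\in\Lambda'$, where $b$ is a monomial in the old
variables, then $b^j\in\Lambda$ and so $b\in\Lambda$. Powers of reducible
monomials are reducible, so $b\nu\in\Lambda'$. This proves (A2).

Let $\Pi$ be the product over $n$ in the statement. The correspondence
\begin{equation}\label{bij}
h_{n_1}\cdots h_{n_j}\ \longleftrightarrow\ a^j\,h_{n_1-1}\cdots h_{n_j-1}
\qquad(j\geqslant1,\ n_i\geqslant1)
\end{equation}
preserves degrees. In degrees at most $N$ it is a bijection between nonconstant
monomials in the new variables and reducible monomials. By (A1) all powers of $a$
occurring here lie in $\Lambda$. Hence $L'\equiv L\Pi-(\Pi-1)$, that is,
$1-L'\equiv(1-L)\Pi$.
\end{proof}

Start from the initial alphabet and repeat the step. If $L$ now refers to the
current alphabet, Lemma \ref{count} gives
\begin{equation}\label{total}
\frac1{1-L_0}\equiv\frac1{1-L}\,\prod_h\frac1{1-t^{\deg h}}\pmod{t^{N+1}},
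\end{equation}
where $h$ runs over all the variables appended so far. All factors have
nonnegative coefficients and constant term $1$, so the number of these variables
is bounded. Each step appends at least one variable. Therefore the process ends,
with the empty alphabet. Let $\cG_N$ be the family of all the polytopes $H_n$,
$n\geqslant1$, which it has produced.

Compare the processes for $N+1$ and for $N$. A step with $\deg a=N+1$ changes
nothing in degrees at most $N$. A step with $\deg a\leqslant N$ becomes the next
step of the process for $N$ when everything of degree $N+1$ is discarded. So
$\cG_N$ consists of the members of $\cG_{N+1}$ of dimension less than $N$.

\begin{defin}
Set $\cG=\bigcup_N\cG_N$.
\end{defin}

By (\ref{H}), every member of $\cG$ is obtained from points by taking joins and
prisms, and has dimension at least $2$.

\begin{exam}\label{ex}
The step with $a=x\sigma^2$ produces
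$$
H_1=I^2,\qquad H_2=I\times C^2I^2,\qquad H_3=I\times C^2(I\times C^2I^2),\quad\dots
$$
The monomial $ah_1^2$ is not reducible. At a later step it produces
$I\times C^2(I^2\jn I^2)$. The monomial $a^2$ is reducible, in agreement with the
relation $[a^2]=2h_2-h_1^2$, which reads
$$
\F(I^2\times\Delta^3)=2\F(I\times C^2I^2)-\F(I^2\jn I^2).
$$
\end{exam}

\subsection{Main theorem}

\begin{thm}\label{main}
\leavevmode
\begin{enumerate}
\item $\F(\mathcal{RP})$ is the polynomial ring over $\Z$ freely generated by
$\F(\pt)$ and the elements $\F(P)$, $P\in\cG$.
\item $f(\cP)$ is the polynomial ring over $\Z$ freely generated by $f(I)$,
$f(\Delta^2)$ and the elements $f(CP)$, $P\in\cG$.
\end{enumerate}
\end{thm}

\begin{proof}
We first show that an elimination step preserves the integral span.

\begin{lemma}\label{span}
In the notation of Construction \ref{step}, let $V\subset\cE$ be the graded group
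spanned by the elements $\nu[u]$, where $\nu$ is a monomial in the new variables
and $u$ is a word in $\Lambda'$. Then $[w]\in V$ for every word $w$ in $\Lambda$ of
total degree at most $N$.
\end{lemma}

\begin{proof}
We have $1\in V$ and $[b,w]=\rho(b[w])$. So it is enough to prove that
\begin{equation}\label{claim}
\rho\bigl(b\nu[u]\bigr)\in V
\end{equation}
whenever $b\in\Lambda$, $\nu$ and $u$ are as in the statement, and the total
degree is at most $N$.

If $b\nu\in\Lambda'$, this element is $[b\nu,u]\in V$. Otherwise $b\nu=a^j\nu$ is
reducible. We use induction on the length of $u$ and, for a fixed $u$, on $j$.

By (\ref{bij}) we can write $\nu=h_{n_1-1}\cdots h_{n_j-1}$, where the variables
$h_{n_1},\dots,h_{n_j}$ exist because $\deg a^j\nu\leqslant N$. Put
$$
\mu=\prod_{i=1}^jh_{n_i},\qquad
\tilde\mu=\prod_{i=1}^j\bigl(h_{n_i}-a\,h_{n_i-1}\bigr),\qquad
\delta=\mu-\tilde\mu .
$$
By (\ref{h}) every factor of $\tilde\mu$ lies in the ring $\cS$, while
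$\mu\in\cE_+$. Hence $\rho(\delta)=\mu$. Expanding the product we obtain
$$
\delta=(-1)^{j-1}a^j\nu+\sum_{i=1}^{j-1}a^ip_i,
$$
where the $p_i$ are integer polynomials in the new variables. The elements
$\rho(a^ip_i[u])$ lie in $V$ by the induction on $j$. So (\ref{claim}) reduces to
the inclusion $\rho(\delta[u])\in V$.

If $u$ is empty, then $\rho(\delta[u])=\mu\in V$. Let $u=(e,u')$ with
$e\in\Lambda'$. Identity (\ref{RB}) for $r=\delta$ and $r'=e[u']$ gives
$$
\rho\bigl(\delta[u]\bigr)=\mu[u]-\rho\bigl(\tilde\mu\,e\,[u']\bigr).
$$
The first term lies in $V$. Write $e=b'\nu'$ with $b'\in\Lambda$. Then
$\tilde\mu e$ is an integer combination of monomials $(a^ib')\nu''$, where
$i\geqslant0$ and $\nu''$ is a monomial in the new variables. By (A1),
$a^ib'\in\Lambda$. Since $u'$ is shorter than $u$, the second term lies in $V$ by
induction.
\end{proof}

Now we prove statement 1. Fix $N$. At every stage of the process, the groups
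$\cE_n$, $n\leqslant N$, are spanned by the elements $m[w]$, where $m$ is a
monomial in $\sigma$ and the variables appended so far, and $w$ is a word in the
current alphabet. At the start this is Theorem \ref{basis}, and Lemma \ref{span}
carries it through each step.

At the end the alphabet is empty. So $\cE_n$ is spanned by the monomials of
degree $n$ in $\sigma$ and $\F(P)$, $P\in\cG_N$. By (\ref{hilb}) and (\ref{total})
with $L=0$, the number of these monomials equals $\rank\cE_n$. Hence they form a
basis of $\cE_n$. As $N$ is arbitrary, statement 1 follows.

It remains to deduce statement 2. By statement 1, the ring $\cA=\cE[x]$ is freely
generated by $x$, $\sigma$ and $\F(P)$, $P\in\cG$. Formula (\ref{cone}) gives
\begin{equation}\label{fC}
f(CP)=\F(P)+\bar\sigma f(P).
\end{equation}
For $P\in\cG$ both $\bar\sigma$ and $f(P)$ have degree less than $\deg\F(P)$, so
their product is a polynomial in generators of lower degree. Therefore $x$,
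$\sigma$ and $f(CP)$, $P\in\cG$, also freely generate $\cA$.

The elements $x$ and $y=x\sigma-\sigma^2$ of $\Z[x,\sigma]$ are algebraically
independent. So $x$, $y$ and the $f(CP)$ freely generate a subring
$\cS'\subseteq\cS$. The relation $\sigma^2=x\sigma-y$ shows that
$\cA=\cS'+\sigma\cS'$. Apply $\partial$, which is $\cS$-linear with $\partial1=0$
and $\partial\sigma=1$. We obtain $\cS=\partial\cA=\cS'$. Finally, $x=f(I)$, and
$y$ may be replaced by $x^2-y=f(\Delta^2)$.
\end{proof}

\begin{rem}\label{any}
The deduction of statement 2 applies to any family of polytopes of dimension at
least $2$ for which statement 1 holds.
\end{rem}

\subsection{Applications}

The free sum $P\circ Q=(P^*\times Q^*)^*$ gives a third multiplication of flag
vectors. The map $P\mapsto f(P^*)$ identifies the resulting ring with $\cS$.

\begin{cor}
The same polytopes $I$, $\Delta^2$ and $CP$, $P\in\cG$, freely generate over $\Z$
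the ring of flag vectors under the free sum.
\end{cor}

\begin{proof}
Duality induces an automorphism of $\cE$. So statement 1 of Theorem \ref{main}
holds for the family of polytopes $P^*$, $P\in\cG$. By Remark \ref{any}, the
elements $f(I)$, $f(\Delta^2)$ and $f(C(P^*))$ freely generate $\cS$. The
polytopes $I$ and $\Delta^2$ are self-dual, and $C(P^*)=(CP)^*$.
\end{proof}

Let $\mathcal D$ be the Hopf algebra generated by the operators $d_k$, where
$d_kP$ is the sum of the faces of $P$ of codimension $k$. By
\cite[Sections 7 and 10.2]{BE1}, its graded dual $\mathcal D^*$ embeds in $\Qs$
with image $\cE$. By \cite[Section 9]{BE1}, the Bayer--Billera ring $BB$ is
isomorphic to $\cS$.

\begin{cor}
The rings $\mathcal D^*$ and $BB$ are polynomial rings over $\Z$.\qed
\end{cor}

With $\mathcal D^*$ identified with $\cE$, the homomorphism
$\varphi_0\colon\cP\to\mathcal D^*$ of \cite[Section 7.2]{BE1} takes the form
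$$
\varphi_0(P)=f(P)\big|_{\alpha=0}=\sum_{v}\F(P/v),
$$
where $v$ runs over the vertices of $P$. It is shown there that $\varphi_0$
becomes surjective once $2$ is inverted, and the image over $\Z$ is left as a
question.

For $g\in\cE$ put $\partial_0g=(\partial g)|_{\alpha=0}$. Since $\tau$ is a ring
homomorphism, $\partial_0$ is a derivation of $\cE$, and $\partial_0\sigma=1$. Let
$c_n$ be the Fibonacci numbers, with $c_0=c_1=1$.

\begin{thm}
We have
$$
\varphi_0(\cP)=\{g\in\cE:\ \partial_0g\in2\cE\}.
$$
The cokernel of $\varphi_0$ is zero in degrees $0$ and $2$, is $\Z/2$ in degree
$1$, and is $(\Z/2)^{c_{n-3}}$ in each degree $n\geqslant3$.
\end{thm}

\begin{proof}
Let $s=s_0+s_1\alpha+\cdots\in\cS$, with $s_i\in\cE$. Comparing the coefficients
of $\alpha$ in $\tau s=s$ gives $\partial_0s_0=2s_1$. This proves one inclusion.

Let $T$ be the ring generated by the elements $\varphi_0(CP)$, $P\in\cG$. By
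(\ref{fC}) we have $\varphi_0(CP)=\F(P)+\sigma\varphi_0(P)$. So, by Theorem
\ref{main}, these elements together with $\sigma$ freely generate $\cE$, and
$\cE=\bigoplus_{j\geqslant0}\sigma^jT$. At $\alpha=0$ the elements $x$ and $y$
become $2\sigma$ and $\sigma^2$. Hence statement 2 of Theorem \ref{main} gives
\begin{equation}\label{image}
\varphi_0(\cP)=\bigoplus_{j\text{ even}}\sigma^jT\ \oplus
\bigoplus_{j\text{ odd}}2\sigma^jT .
\end{equation}
Let $g=\sum\sigma^jg_j$ with $g_j\in T$. By the first inclusion
$\partial_0g_j\in2\cE$, so
$$
\partial_0g\equiv\sum_{j\text{ odd}}\sigma^{j-1}g_j\pmod{2\cE}.
$$
If $\partial_0g\in2\cE$, then $g_j\in2T$ for all odd $j$, and $g$ lies in
(\ref{image}).

By (\ref{image}) the cokernel is $\bigoplus_{j\text{ odd}}\sigma^j(T/2T)$. By
(\ref{hilb}) its Hilbert series over $\Z/2$ is
$$
\frac t{1-t^2}\cdot\frac{(1-t)(1-t^2)}{1-t-t^2}=t+\frac{t^3}{1-t-t^2},
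$$
which gives the stated ranks.
\end{proof}

In degrees $1$, $2$ and $3$ this agrees with the computations in
\cite[Section 7.2]{BE1}.

\appendix
\section{Examples}

For $N=9$ the process of part 4.1 gives the following members of $\cG$.

\begin{center}
\begin{tabular}{|c|l|}
\hline
dimension & polytopes\\
\hline
2 & $I^2$\\
3 & $I\times\Delta^2$\\
4 & $I\times\Delta^3$,\quad $I^2\times\Delta^2$\\
5 & $I\times\Delta^4$,\quad $I\times C^2I^2$\\
6 & $I\times\Delta^5$,\quad $I^2\times\Delta^4$,\quad $I^3\times\Delta^3$,\quad
$I\times C^3I^2$\\
7 & $I\times\Delta^6$,\quad $I^3\times\Delta^4$,\quad $I\times C^4I^2$,\\
  & $I\times C^3(I\times\Delta^2)$,\quad $I\times C^2(I^2\times\Delta^2)$\\
8 & $I\times\Delta^7$,\quad $I^2\times\Delta^6$,\quad $I^4\times\Delta^4$,\quad
$I\times C^5I^2$,\\
  & $I\times C^4(I\times\Delta^2)$,\quad $I\times C^3(I^2\times\Delta^2)$,\\
  & $I\times C^2(I\times C^2I^2)$,\quad $I\times C^2(I^2\jn I^2)$\\
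\hline
\end{tabular}
\end{center}

The numbers $1,1,2,2,4,5,8$ of these polytopes are the exponents $k_3,\dots,k_9$
in the factorization $1-t-t^2=\prod_{i\geqslant1}(1-t^i)^{k_i}$ of
\cite[Section 8]{BE1}.

For a $3$-polytope $P$ with $f_0$ vertices and $f_2$ facets, the two expansions
given by Theorem \ref{main} are
\begin{align*}
\F(P)&=(5-f_2)\F(\pt)^4+(2f_2-f_0-4)\F(\pt)\F(I^2)+(f_0-f_2)\F(I\times\Delta^2),\\
f(P)&=(f_2-5)f(I)^3+(f_0-3f_2+10)f(I)f(\Delta^2)+(2f_2-f_0-4)f(CI^2).
\end{align*}

\end{document}
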